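# A short proof of global well-posedness for the 2D diffusive Fokker–Planck–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** La proved global existence and uniqueness for the planar Navier–Stokes equations coupled to a diffusive Fokker–Planck equation with spring potential $|m|^{2q}$. We give a short, self-contained proof. The polymer distribution is the law of an explicit diffusion, and one comparison inequality gives both its uniqueness and its Lipschitz dependence on the velocity. The proof needs only finitely many initial moments and no entropy assumption.

## 1. Introduction

Fix $\nu_1,\nu_2,\epsilon,K>0$ and a real number $q\ge1$. For $x,m\in\mathbb R^2$ put
$$U(m)=|m|^{2q},\qquad S(m)=m\otimes\nabla U=2q|m|^{2q-2}\,m\otimes m .$$
We study the dumbbell model of a dilute polymer solution:
$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla p=\nu_1\Delta u+K\operatorname{div}\sigma,\qquad \operatorname{div}u=0,\qquad \sigma=\int Sf\,dm,\\
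\partial_tf+u\cdot\nabla_xf+(\nabla u)m\cdot\nabla_mf=\epsilon\operatorname{div}_m(\nabla_mf+f\nabla U)+\nu_2\Delta_xf .
\end{gathered}\tag{1}
$$

### Known results

For $q=1$, the system closes formally to a diffusive Oldroyd-B model. Constantin and Kliegl [CK] proved global regularity for planar Oldroyd-B fluids with stress diffusion. Barrett and Süli [BS] justified the closure and constructed global weak solutions in bounded planar domains. Dębiec and Süli [DS] extended this to rougher data.

For $q>1$ the moment equations do not close. Global existence and uniqueness for (1) is the main theorem of La [La, Theorem 4], and I know of no other proof of it.

### Notation

Write $z=(x,m)$, $A=\operatorname{diag}(\nu_2,\nu_2,\epsilon,\epsilon)$, $\Delta_A=\operatorname{div}(A\nabla)$ and $\lambda=\min(\nu_2,\epsilon)$. The kinetic equation is
$$\partial_t\mu+\operatorname{div}(b_u\mu)=\Delta_A\mu,\qquad b_u=\big(u,\ (\nabla u)m-\epsilon\nabla U\big).$$
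For a function $\phi(m)$, let $\langle\phi\rangle_t$ be the $x$-marginal of $\phi\mu_t$, identified with its density. Set
$$\rho=\langle1\rangle,\quad \sigma=\langle S\rangle,\quad N_k=\langle(1+|m|^2)^{k/2}\rangle,\quad \|\mu\|_{X^r}=\sum_{k\ge0}\frac{r^k}{k!}\big\|\langle|m|^k\rangle\big\|_2 .$$
We abbreviate $L^p(0,T;Y)$ to $L^pY$ and put $E^k=L^\infty H^k\cap L^2H^{k+1}$. Unless indicated otherwise, constants $C$ depend only on $q,K,\epsilon,\nu_1,\nu_2$.

A *velocity* is a divergence-free $u\in E^2$. We write $a(t)=\int_0^t\|\nabla u\|_\infty\,ds$. A *weak solution for $u$* is a Borel family of nonnegative measures $\mu_t$ on $\mathbb R^4$ such that $\sup_{t\le T}\int(1+U)\,d\mu_t<\infty$ and
$$\int\Phi\,d\mu_t=\int\Phi\,d\mu_0+\int_0^t\!\!\int(\Delta_A\Phi+b_u\cdot\nabla\Phi)\,d\mu_s\,ds\qquad(\Phi\in C_c^\infty,\ t\le T).\tag{2}$$
Such a pair $(u,\mu)$ is a *solution of* (1) if also $u(0)=u_0$ and
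$$\partial_tu-\nu_1\Delta u=\mathbb P\operatorname{div}(K\sigma-u\otimes u),$$
where $\mathbb P$ is the Leray projection.

### The result

**Theorem 1.** *Let $\kappa=8q-4$. Let $u_0$ be divergence-free and let $\mu_0$ be a probability measure, with*
$$\int U\,d\mu_0<\infty,\qquad \mathcal N_0:=1+\|u_0\|_{H^2}+\|\sigma_0\|_{H^1}+\|N_\kappa(0)\|_2<\infty .$$
*For every $T>0$, system (1) has exactly one solution on $[0,T]$. It has the following properties.*

*(i) For $t>0$, $\mu_t$ has a probability density $f_t$. Moreover $\partial_tu\in E^0$, and*
$$\tfrac12\|u(t)\|_2^2+\tfrac K{2q}\|\operatorname{tr}\sigma(t)\|_1+\nu_1\!\int_0^t\!\|\nabla u\|_2^2\le B_1:=\tfrac12\|u_0\|_2^2+K\!\int\! U\,d\mu_0+4q^2K\epsilon T,\tag{3}$$
$$\|\sigma\|_{E^0}^2\le B_2:=Ce^{CB_1}\big(\|\rho_0\|_2^2+\|\sigma_0\|_2^2\big),\tag{4}$$
$$\|u\|_{E^1}^2\le B_3:=Ce^{CT}\big(B_1+B_2+\|u_0\|_{H^1}^2\big),\tag{5}$$
$$\|\sigma\|_{E^1}+\|u\|_{E^2}\le Ce^{CB_3}\mathcal N_0 .\tag{6}$$

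*(ii) If $\|\mu_0\|_{X^r}<\infty$ for some $r>0$, then $\|\mu_t\|_{X^{r(t)}}\le C(r,T)\|\mu_0\|_{X^r}$ with $r(t)=re^{-a(t)}$. In this case every polynomial moment lies in $E^0$ and has time derivative in $L^2H^{-1}$. It lies in $E^1$ if its initial value is in $H^1$.*

*(iii) If $q=1$, the Oldroyd-B closure holds. With $D_u=\partial_t+u\cdot\nabla-\nu_2\Delta$,*
$$D_u\rho=0,\qquad D_u\sigma=(\nabla u)\sigma+\sigma(\nabla u)^T+4\epsilon(\rho I-\sigma).$$

### Theorem 1 contains La's theorem

La writes his hypotheses for integer $q$. He takes a divergence-free $u_0\in H^2$ and a probability measure $\mu_0$ such that:

- $\|\mu_0\|_{X^r}<\infty$;
- all moments of even degree at most $8q-2$ are in $H^1$;
- $\int|m|^{4q}d\mu_0<\infty$;
- $\mu_0$ has a density of finite entropy, and $\int\log^2\max(|x|,1)\,d\mu_0<\infty$.

The first three conditions give, respectively, $N_\kappa(0)\in L^2$, $\sigma_0\in H^1$ and $\int U\,d\mu_0<\infty$. We do not need the fourth.

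He obtains a unique solution for which $u\in E^2$, $\partial_tu\in L^\infty(L^2+\nabla L^1)\cap L^2H^1$, and $\mu$ is a *moment solution*. This means a nonnegative distributional solution of mass at most one, with $\operatorname{tr}\sigma\in L^\infty L^1$, a bound in $X^{r(t)}$, and polynomial moments in $L^2H^1\cap H^1(0,T;H^{-1})$. Our solution has these properties by (i) and (ii).

Conversely, a moment solution satisfies (2) for almost every $t$. The right side of (2) is continuous in $t$, so the vaguely continuous representative is a weak solution in our sense. Thus our uniqueness class contains his.

Finally, (3)–(6) control the same norms as his explicit bounds, with the same linear, exponential and double exponential growth in $T$.

### What is new

La constructs $\mu$ by truncating and mollifying the equation, estimating the infinite hierarchy of moments, and applying Aubin–Lions compactness. He then recovers a measure from the limiting moments by the multivariate Carleman theorem. Linear uniqueness is imported from [BKRS]. Dependence on $u$ is proved by weighted $L^1$ estimates and a Fisher information bound, which requires finite entropy.

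Two arguments replace all of this.

1. A pathwise bound for the underlying diffusion, together with incompressibility, gives existence and propagates the moments (Lemma 3).
2. One computation for $\int (f-g)^2/(f+g)$ gives both uniqueness and dependence on $u$ (Lemma 2). The spring force cancels in $b_u-b_{\tilde u}$, and no derivative of either solution appears in the bound.

As a result, $\mu_0$ may be singular in $m$ and have algebraic tails, and only $\sigma_0$ needs a spatial derivative.

Several ideas come from earlier work. The stochastic description of dumbbells is classical; see [ELZ, JLL]. Lemma 2 is a variant of the entropy and total variation estimates of Bogachev, Röckner and Shaposhnikov [BRS]. It uses Le Cam's distance [LC], whose integrand has bounded first derivatives and so permits a short direct proof. The order of the estimates in Section 5 and the sign of the spring term there come from [CK, La].

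No result of these papers is assumed. We use only Itô's formula, basic ODE theory and the textbook facts in Section 2. The proof of Theorem 1 ends in Section 5. Section 6 adds La's free energy inequality, as an equality.

## 2. Standard tools

The inequalities of Ladyzhenskaya and Agmon, $\|g\|_4^2\le C\|g\|_2\|\nabla g\|_2$ and $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^2}$, give
$$\|g\|_{L^4L^4}\le C\|g\|_{E^0},\qquad \|g\|_{L^4L^\infty}\le C\|g\|_{E^1}.\tag{7}$$
So a velocity is bounded, belongs to $L^4W^{1,\infty}$, and is $C^1$ in $x$ for almost every $t$. We also use that $H^2$ is an algebra and that $L^{4/3}\subset H^{-1}$.

Let $\nu\in\{\nu_1,\nu_2\}$, $k\in\{0,1,2\}$, $g_0\in H^k$ and $F\in L^2H^{k-1}$. The problem $\partial_tg-\nu\Delta g=F$, $g(0)=g_0$, has exactly one solution in $L^\infty L^2$. It satisfies $g\in C([0,T];H^k)$, $\partial_tg\in L^2H^{k-1}$ and
$$\|g\|_{E^k}\le Ce^{CT}\big(\|g_0\|_{H^k}+\|F\|_{L^2H^{k-1}}\big).\tag{8}$$

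Suppose instead that $g\in L^\infty L^2$ solves $\partial_tg+u\cdot\nabla g-\nu\Delta g=F$ for a velocity $u$. Then
$$\|g\|_{E^0}\le Ce^{CT}\big(\|g_0\|_2+\|F\|_{L^2H^{-1}}\big),\tag{9}$$
$$\|g\|_{E^1}\le Ce^{C(T+\|u\|_{L^2L^\infty}^2)}\big(\|g_0\|_{H^1}+\|F\|_{L^2L^2}\big).\tag{10}$$
Indeed, $\operatorname{div}(ug)\in L^2H^{-1}$, so (8) applies with $k=0$. Then $u\cdot\nabla g\in L^2L^2$, so (8) applies with $k=1$ when the right side of (10) is finite. This regularity justifies testing with $g$ and with $g-\Delta g$, and Gronwall's lemma gives (9) and (10).

Throughout, $\chi$ is a smooth compactly supported cutoff equal to $1$ near the origin.

## 3. The kinetic equation with a given velocity

In this section $u$ is a velocity, $b=b_u$, and $\mu_0$ is a probability measure with $\int U\,d\mu_0<\infty$.

**Lemma 1.** *Every weak solution satisfies (2) for all $\Phi\in C_b^2$, has mass one, and has a density for $t>0$. Moreover $\int_0^T\!\int|\nabla U|^2d\mu_s\,ds<\infty$, and*
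$$\int U\,d\mu_t=\int U\,d\mu_0+\int_0^t\!\!\int\big(\nabla u:S+\epsilon\Delta U-\epsilon|\nabla U|^2\big)\,d\mu_s\,ds.\tag{11}$$

*Proof.* Since $|b|\le C(1+\|u\|_{W^{1,\infty}})(1+U)$, the function $s\mapsto\int|b|\,d\mu_s$ is in $L^4(0,T)$. By dominated convergence, (2) extends to $C_b^2$. Taking $\Phi=1$ gives the mass.

Taking $\Phi=e^{-i\xi\cdot z}$ and solving the resulting ODE gives Duhamel's formula
$$\mu_t=e^{t\Delta_A}\mu_0-\int_0^t\operatorname{div}e^{(t-s)\Delta_A}(b\mu_s)\,ds .$$
The integrand is a function of $L^1$ norm at most $C(t-s)^{-1/2}\int|b|\,d\mu_s$. This is integrable in $s$, so $\mu_t$ has a density.

Let $\Theta$ be smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Put $\Theta_R=R\,\Theta(\cdot/R)$ for $R\ge1$. For $\Phi=\Theta_R(U)$, the last integrand in (2) is
$$\Theta_R'(U)\,(\nabla u:S+\epsilon\Delta U)-\epsilon\,(\Theta_R'-\Theta_R'')(U)\,|\nabla U|^2 .$$
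The first term is dominated by $C(1+\|\nabla u\|_\infty)(1+U)$. The factor $\Theta_R'-\Theta_R''$ is nonnegative, uniformly bounded, and tends to $1$ as $R\to\infty$. Fatou's lemma gives the integrability of $|\nabla U|^2$, and dominated convergence then gives (11). ∎

**Lemma 2 (comparison).** *Let $\mu,\tilde\mu$ be weak solutions for velocities $u,\tilde u$, both starting from $\mu_0$. Put $\tilde b=b_{\tilde u}$. For every $\psi\in L^2(\mu_t+\tilde\mu_t)$,*
$$\Big|\int\psi\,d(\mu_t-\tilde\mu_t)\Big|^2\le\frac1\lambda\int\psi^2\,d(\mu_t+\tilde\mu_t)\ \int_0^t\!\!\int|b-\tilde b|^2\,d\mu_s\,ds.\tag{12}$$
*In particular, $u$ and $\mu_0$ determine at most one weak solution.*

*Proof.* Let $\eta$ be the standard Gaussian on $\mathbb R^4$ and let $\eta_\delta=\delta^{-4}\eta(\cdot/\delta)$, $0<\delta\le1$. Put
$$f=\eta_\delta*\mu,\qquad g=\eta_\delta*\tilde\mu,\qquad \beta=\frac{\eta_\delta*(b\mu)}f,\qquad \tilde\beta=\frac{\eta_\delta*(\tilde b\tilde\mu)}g .$$
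The functions $f,g$ are positive, continuous, smooth in $z$ and absolutely continuous in $t$. They solve
$$\partial_tf=\operatorname{div}(A\nabla f-\beta f),\qquad \partial_tg=\operatorname{div}(A\nabla g-\tilde\beta g).$$

Set $\Sigma=f+g$, $\theta=(f-g)/\Sigma$ and $Q=(f-g)^2/\Sigma$. As a function of $(f,g)$, $Q$ has partial derivatives $Q_f=2\theta-\theta^2$ and $Q_g=-2\theta-\theta^2$. Both are bounded by $3$ in absolute value, and
$$\nabla Q_f=\frac{4g}\Sigma\nabla\theta,\qquad \nabla Q_g=-\frac{4f}\Sigma\nabla\theta,\qquad g\nabla f-f\nabla g=\frac{\Sigma^2}2\nabla\theta .$$
With $J=Q_f\beta f+Q_g\tilde\beta g$, the chain rule and Young's inequality give
$$
\begin{aligned}
\partial_tQ+\operatorname{div}J-\Delta_AQ
&=\nabla Q_f\cdot(\beta f-A\nabla f)+\nabla Q_g\cdot(\tilde\beta g-A\nabla g)\\
&=\frac{4fg}\Sigma\,\nabla\theta\cdot(\beta-\tilde\beta)-2\Sigma\,A\nabla\theta\cdot\nabla\theta\\
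&\le\frac{2f^2g^2}{\lambda\Sigma^3}|\beta-\tilde\beta|^2\ \le\ \frac{\min(f,g)}{2\lambda}|\beta-\tilde\beta|^2 .
\end{aligned}
$$
Both $Q$ and $J$ are integrable on $(0,T)\times\mathbb R^4$, and $Q(0)=0$. Integrate against $\chi(z/R)$ and let $R\to\infty$:
$$\int Q(t)\,dz\le\frac1\lambda\int_0^t\!\!\int\big(f|\beta-\tilde b|^2+g|\tilde\beta-\tilde b|^2\big)\,dz\,ds.\tag{13}$$

The vector $\beta(z)$ is the mean of $b(y)$ under the probability measure $\eta_\delta(z-y)\mu_s(dy)/f(z)$. By Jensen's inequality,
$$\int f|\beta-\tilde b|^2dz\le\iint|b(y)-\tilde b(y+\delta\zeta)|^2\,\eta(\zeta)\,d\zeta\,\mu_s(dy).$$
For $y=(x,m)$, the squared difference is at most
$$C(1+|\zeta|)^{4q-2}\Big[\big(1+\|u\|_{W^{1,\infty}}^2+\|\tilde u\|_{W^{1,\infty}}^2\big)(1+U(m))+|\nabla U(m)|^2\Big].$$
By Lemma 1 this is integrable against $\eta(\zeta)\,d\zeta\,\mu_s(dy)\,ds$. Also $\tilde b(s,\cdot)$ is continuous for almost every $s$. Hence
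$$\limsup_{\delta\to0}\int_0^t\!\!\int f|\beta-\tilde b|^2\,dz\,ds\le\int_0^t\!\!\int|b-\tilde b|^2d\mu_s\,ds .$$
The same argument, with $(\tilde b,\tilde\mu)$ in place of $(b,\mu)$, shows that the second term in (13) tends to $0$.

For bounded continuous $\psi$, Cauchy–Schwarz gives $|\int\psi(f-g)|^2\le\int\psi^2\Sigma\cdot\int Q$. Letting $\delta\to0$ proves (12) for these $\psi$, and they are dense in $L^2(\mu_t+\tilde\mu_t)$. ∎

**Lemma 3 (existence).** *A weak solution $\mu=\mu[u]$ exists. For $k\ge0$, $r>0$ and $t\le T$,*
$$\|N_k(t)\|_2\le C(k,T)\,e^{ka(t)}\|N_k(0)\|_2,\qquad \|\mu_t\|_{X^{re^{-a(t)}}}\le C(r,T)\|\mu_0\|_{X^r}.\tag{14}$$
*The constants are nondecreasing in $T$.*

*Proof.* Let $W,W'$ be independent planar Brownian motions. Starting from $(x,m)$, solve
$$dX=u(t,X)\,dt+\sqrt{2\nu_2}\,dW',\qquad dM=\big(\nabla u(t,X)M-\epsilon\nabla U(M)\big)dt+\sqrt{2\epsilon}\,dW .$$
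The noise is additive, so for each Brownian path these are ODEs. The process $X-\sqrt{2\nu_2}\,W'$ follows the divergence-free field $u(t,\cdot+\sqrt{2\nu_2}\,W_t')\in L^1W^{1,\infty}$. By Liouville's theorem, $x\mapsto X_t^x$ preserves Lebesgue measure.

Put $G=\sqrt{2\epsilon}\,W$, $\gamma=\max_{t\le T}|G_t|$ and $Y=M-G$. Then $Y$ solves the locally Lipschitz equation
$$\dot Y=\nabla u(t,X)(Y+G)-\epsilon\nabla U(Y+G).$$
The vector $\nabla U(Y+G)$ is a nonnegative multiple of $Y+G$. So $Y\cdot\nabla U(Y+G)\ge0$ whenever $|Y|\ge\gamma$. Consequently $y=\max(|Y|,\gamma)+\gamma$ satisfies $\dot y\le\|\nabla u\|_\infty\,y$ almost everywhere. Thus $M$ exists on $[0,T]$, and
$$|M_t|\le e^{a(t)}(|m|+2\gamma).\tag{15}$$
The random variable $\gamma$ does not depend on $(x,m)$. It has Gaussian tails by the reflection principle.

Define $\int\Phi\,d\mu_t=\mathbb E\int\Phi(X_t,M_t)\,d\mu_0$. Itô's formula gives (2), and (15) bounds $\int U\,d\mu_t$. So $\mu$ is a weak solution.

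Let $h(x)\ge0$, and let $w\ge0$ be nondecreasing. Put $w_t(m)=w\big(e^{a(t)}(|m|+2\gamma)\big)$. By (15), Cauchy–Schwarz in $x$ and preservation of measure,
$$\int h(x)\,w(|m|)\,d\mu_t\le\mathbb E\int h(X_t^x)\,\langle w_t\rangle_0(x)\,dx\le\|h\|_2\ \mathbb E\|\langle w_t\rangle_0\|_2 .$$
Hence $\|\langle w(|m|)\rangle_t\|_2\le\mathbb E\|\langle w_t\rangle_0\|_2$. The choice $w(s)=(1+s^2)^{k/2}$ gives the first bound in (14). The choice $w(s)=s^k$ and the binomial theorem give the second:
$$\|\mu_t\|_{X^{re^{-a(t)}}}\le\mathbb E\sum_k\frac{r^k}{k!}\sum_{j\le k}\binom kj(2\gamma)^{k-j}\big\|\langle|m|^j\rangle_0\big\|_2=\mathbb E\big[e^{2r\gamma}\big]\,\|\mu_0\|_{X^r}.\qquad∎$$

**Lemma 4 (moment equations).** *Let $\phi\in C^2$ satisfy $|\phi|+(1+|m|)|\nabla\phi|+|\nabla^2\phi|\le C_\phi(1+|m|)^k$. Suppose $N_{k+2q-2}(0)\in L^2$. Then*
$$D_u\langle\phi\rangle=\big\langle(\nabla u)m\cdot\nabla\phi+\epsilon\Delta\phi-\epsilon\nabla U\cdot\nabla\phi\big\rangle\in L^2L^2 .\tag{16}$$
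*Moreover $\langle\phi\rangle\in E^0$ and $\partial_t\langle\phi\rangle\in L^2H^{-1}$. If $\langle\phi\rangle_0\in H^1$, then $\langle\phi\rangle\in E^1\cap C([0,T];H^1)$.*

*Proof.* Take $\Phi=h(x)\phi(m)\chi(m/R)$ in (2), with $h\in C_c^\infty$ and $R\ge1$. The integrands are supported over $\operatorname{supp}h$ and bounded by $C_{h,\phi}(1+\|u\|_{W^{1,\infty}})(1+|m|)^{k+2q-2}$. By (14), $N_{k+2q-2}\in L^\infty L^2$. So we may let $R\to\infty$, which gives (16). The rest follows from Section 2. ∎

Taking $\phi=1$ gives $D_u\rho=0$. The matrix $S$ is $C^2$ and homogeneous of degree $2q$, so $\nabla U\cdot\nabla S=4q^2|m|^{2q-2}S$. Taking $\phi=S$ therefore gives
$$D_u\sigma=\langle P\rangle\nabla u+\langle\Gamma\rangle,\qquad \Gamma=\epsilon\Delta S-4q^2\epsilon|m|^{2q-2}S .\tag{17}$$
Here $P(m)$ is the linear map $L\mapsto Lm\cdot\nabla_mS$ on $2\times2$ matrices. We have
$$|P|\le C|m|^{2q},\qquad |P|+|\Gamma|\le C(1+|m|)^{4q-2}=C(1+|m|)^{\kappa/2}.$$

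## 4. Local existence and uniqueness

Assume the hypotheses of Theorem 1. Take $R\ge1$ and $T>0$ with $RT^{1/4}\le1$. In this section, constants $C_0$ may depend on an upper bound for $\mathcal N_0$, but not on $R$ or $T$.

Let $\mathcal B$ be the set of velocities with $\|v\|_{E^2}\le R$, equipped with the **$E^1$ distance**. It is complete, by weak lower semicontinuity of the $E^2$ norm. For $v\in\mathcal B$, let $\sigma$ be the stress of $\mu[v]$, and let $\Psi v$ solve
$$(\partial_t-\nu_1\Delta)\Psi v=\mathbb P\operatorname{div}(K\sigma-v\otimes v),\qquad \Psi v(0)=u_0 .$$
By Lemma 2, solutions of (1) with velocity in $\mathcal B$ correspond exactly to fixed points of $\Psi$.

**$\Psi$ preserves $\mathcal B$.** By (7), $\|v\|_{L^2W^{1,\infty}}\le CT^{1/4}R\le C$. Then (14), (17) and (10) give
$$\|N_\kappa\|_{L^\infty L^2}+\|\sigma\|_{E^1}\le C_0 .\tag{18}$$
Also $\|v\otimes v\|_{L^2H^2}\le CT^{1/2}R^2\le C$. By (8), $\|\Psi v\|_{E^2}\le R_0$ for some $R_0\ge1$ depending only on the bound for $\mathcal N_0$. So $\Psi$ maps $\mathcal B$ into itself whenever $R\ge R_0$.

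**$\Psi$ contracts.** Let $v,\tilde v\in\mathcal B$ and $w=v-\tilde v$. Tildes mark quantities belonging to $\tilde v$. By (7),
$$d:=\|w\|_{L^2W^{1,4}}\le CT^{1/4}\|w\|_{E^1}.$$
Since $b_v-b_{\tilde v}=(w,(\nabla w)m)$, Hölder's inequality and (18) give
$$\int_0^T\!\!\int|b_v-b_{\tilde v}|^2d\mu_s\,ds\le\int_0^T\!\!\int\big(|w|^2+|\nabla w|^2\big)N_2\,dx\,ds\le C_0d^2 .$$
Apply Lemma 2 to $\psi=h(x)\phi(m)$, where $\phi$ is an entry of $P$ or $\Gamma$. We have
$$\int\psi^2d(\mu_t+\tilde\mu_t)\le C\|h\|_4^2\,\|N_\kappa+\tilde N_\kappa\|_2\le C_0\|h\|_4^2 .$$
By duality,
$$\big\|\langle\phi\rangle-\widetilde{\langle\phi\rangle}\big\|_{L^\infty L^{4/3}}\le C_0d .\tag{19}$$

Subtract the two copies of (17):
$$D_v(\sigma-\tilde\sigma)=-w\cdot\nabla\tilde\sigma+\widetilde{\langle P\rangle}\nabla w+\big(\langle P\rangle-\widetilde{\langle P\rangle}\big)\nabla v+\big(\langle\Gamma\rangle-\widetilde{\langle\Gamma\rangle}\big).$$
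By (18) and (19), the $L^2L^{4/3}$ norm of the right side is at most
$$Cd\big(\|\nabla\tilde\sigma\|_{L^\infty L^2}+\|\tilde N_\kappa\|_{L^\infty L^2}\big)+C_0d\big(\|\nabla v\|_{L^2L^\infty}+1\big)\le C_0d .$$
Since $L^{4/3}\subset H^{-1}$, (9) gives $\|\sigma-\tilde\sigma\|_{L^2H^1}\le C_0d$. Also
$$\|v\otimes v-\tilde v\otimes\tilde v\|_{L^2H^1}\le C\big(\|v\|_{L^\infty W^{1,4}}+\|\tilde v\|_{L^\infty W^{1,4}}\big)d\le CRd .$$
Now (8) with $k=1$ yields
$$\|\Psi v-\Psi\tilde v\|_{E^1}\le C_0RT^{1/4}\|v-\tilde v\|_{E^1}.$$

**Existence.** Take $R=R_0$ and $T$ small. Banach's fixed point theorem gives a solution, for a time that depends only on an upper bound for $\mathcal N_0$.

**Uniqueness.** By (8) and Lemmas 2–4, every solution has $u\in C([0,T];H^2)$ and satisfies the hypotheses of Theorem 1 at each time. Given two solutions, let $t_*$ be the supremum of the times up to which they agree. They agree at $t_*$ by continuity. If $t_*$ is not the final time, restart there, with $R$ larger than $R_0$ and than both $E^2$ norms. The contraction shows that they agree beyond $t_*$, a contradiction.

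## 5. Global bounds and the end of the proof

Let $(u,\mu)$ be a solution on $[0,T]$, with $T$ now arbitrary. Note that $T\le CB_1\le CB_3$.

**Step 1: energy.** Test the momentum equation with $u$ and add $K$ times (11). The terms $\int\nabla u:\sigma$ cancel, leaving
$$\Big[\tfrac12\|u\|_2^2+K\!\int U\,d\mu\Big]_0^t+\nu_1\int_0^t\|\nabla u\|_2^2\,ds=K\epsilon\int_0^t\!\!\int\big(\Delta U-|\nabla U|^2\big)d\mu_s\,ds .\tag{20}$$
We have $\Delta U-|\nabla U|^2=4q^2(|m|^{2q-2}-|m|^{4q-2})\le4q^2$ and $\operatorname{tr}S=2qU$. This proves (3).

**Step 2: moments in $L^2$.** Both $g=N_{4q-2}$ and $g=(\rho,\sigma)$ satisfy
$$g\cdot D_ug\le C(1+|\nabla u|)\,|g|^2 .\tag{21}$$
For $N_{4q-2}$, Lemma 4 applies because $6q-4\le\kappa$. The spring term in (16) is nonpositive, since the weight is radially increasing. The other terms are at most $C(1+|\nabla u|)N_{4q-2}$.

For $(\rho,\sigma)$, use $D_u\rho=0$ and (17). Since $\operatorname{tr}\sigma=2q\langle|m|^{2q}\rangle$, we have $|\langle P\rangle|+|\langle\Delta S\rangle|\le C(\rho+|\sigma|)$. Moreover $\sigma:\langle|m|^{2q-2}S\rangle\ge0$, because both matrices are positive semidefinite. This proves (21).

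Integrate (21) and use Ladyzhenskaya's inequality:
$$\tfrac12\tfrac d{dt}\|g\|_2^2+\nu_2\|\nabla g\|_2^2\le C\|g\|_2^2+C\|\nabla u\|_2\|g\|_2\|\nabla g\|_2 .$$
Young's inequality, Gronwall's lemma and (3) give $\|g\|_{E^0}\le Ce^{CB_1}\|g(0)\|_2$. This proves (4), and also
$$\|\sigma\|_{E^0}+\|N_{4q-2}\|_{E^0}\le Ce^{CB_1}\mathcal N_0 .\tag{22}$$

**Step 3: vorticity.** The vorticity $\omega=\operatorname{curl}u$ solves
$$\partial_t\omega+u\cdot\nabla\omega-\nu_1\Delta\omega=K\operatorname{curl}\operatorname{div}\sigma .\tag{23}$$
By (9), $\|\omega\|_{E^0}\le Ce^{CT}(\|\omega_0\|_2+\|\sigma\|_{E^0})$. Together with (3) and $\|\nabla u\|_{H^k}=\|\omega\|_{H^k}$, this proves (5).

**Step 4: one more derivative.** By (5), $\|u\|_{L^2L^\infty}^2\le CB_3$. By (17), (7) and (22),
$$\|D_u\sigma\|_{L^2L^2}\le C\|\nabla u\|_{L^4L^4}\|\sigma\|_{L^4L^4}+C\|N_{4q-2}\|_{L^2L^2}\le Ce^{CB_3}\mathcal N_0 .$$
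Apply (10) first to $\sigma$ and then to (23). This proves (6).

**Step 5: conclusion.** Fix $T$. On any interval of existence inside $[0,T]$, (6) and (14) bound
$$\|u(t)\|_{H^2}+\|\sigma(t)\|_{H^1}+\|N_\kappa(t)\|_2$$
in terms of $T$ and the initial data alone. So Section 4 can be iterated with a fixed time step, and the solution reaches $T$.

The density and the mass come from Lemma 1. Each of $\Delta u$, $\operatorname{div}\sigma$ and $\operatorname{div}(u\otimes u)$ lies in $E^0$, so $\partial_tu\in E^0$. This completes (i). Part (ii) follows from Lemmas 3 and 4. Part (iii) is (17) with $S=2m\otimes m$. Theorem 1 is proved. ∎

## 6. Complement: the free energy

La also shows that the free energy does not increase [La, Theorem 5]. We recover this by the mollification method of [BKRS, La]. A kernel with algebraic tails shortens the argument and gives equality at every time.

Write $H(f)=\int f\log f$ and $\Lambda(z)=\log(2+|z|^2)$. Quotients by $f$ are set to zero on $\{f=0\}$, and $\nabla\log f$ means $\nabla f/f$.

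**Theorem 2.** *In Theorem 1, suppose also that $\mu_0=f_0\,dz$ with $f_0(|\log f_0|+\log(1+|x|))\in L^1$. Let $Z=\int e^{-U}dm$, and let $F$ be either $Zfe^U$ or $Zfe^U/\rho$. Then, for every $t$,*
$$\Big[\tfrac12\|u\|_2^2+K\!\int\! f\log F\Big]_0^t+\int_0^t\!\Big(\nu_1\|\nabla u\|_2^2+K\!\int\! f\big(\nu_2|\nabla_x\log F|^2+\epsilon|\nabla_m\log F|^2\big)\Big)ds=0 .$$

**Lemma 5.** *Let $n\ge2$. Let probability densities $f_t$ on $\mathbb R^n$ satisfy (2), with a constant positive definite matrix $A$ and a drift $b$ such that $\int_0^T\!\int|b|^2f<\infty$. If $f_0(|\log f_0|+\Lambda)\in L^1$, then $\sqrt f\in L^2H^1$ and*
$$H(f_t)-H(f_0)=\int_0^t\!\!\int\frac{(bf-A\nabla f)\cdot\nabla f}f .\tag{24}$$

*Proof.* Testing with $\Theta_R(\Lambda)$ shows that $\sup_t\int\Lambda f_t<\infty$. Now let $\eta=ce^{-n\Lambda}$ have integral one. Write $g^\delta=\eta_\delta*g$, where $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)$ and $0<\delta\le1$.

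*The mollified identity.* We have $f^\delta\le C_\delta$ and $|\nabla f^\delta|\le C_\delta f^\delta$. Jensen's inequality and $\Lambda(z-y)\le\Lambda(z)+\Lambda(y)$ give $\log f^\delta\ge-C_\delta\Lambda$. Test the mollified equation with $(1+\log f^\delta)\chi(z/R)$. The terms containing $\nabla\chi$ are $O(R^{-1}\log R)$, so
$$H(f_t^\delta)-H(f_0^\delta)=\int_0^t\!\!\int\frac{\big((bf)^\delta-A\nabla f^\delta\big)\cdot\nabla f^\delta}{f^\delta}.\tag{25}$$

*The left side.* For $g\ge0$ we have $g\log(g/\eta)-g+\eta\ge0$. This bounds $H(f_t)$ and $H(f_t^\delta)$ below, uniformly in $\delta$. Since $\Lambda$ is Lipschitz and $\eta$ has a finite first moment, $\int\Lambda f_t^\delta\to\int\Lambda f_t$. Fatou's lemma, applied to the same nonnegative expression, gives $\liminf H(f_t^\delta)\ge H(f_t)$. Jensen's inequality gives $H(f_t^\delta)\le H(f_t)$. So $H(f_t^\delta)\to H(f_t)$ in $(-\infty,\infty]$.

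*The right side.* If $w\in L^2_{t,z}$ vanishes on $\{f=0\}$, then
$$(w\sqrt f)^\delta\big/\sqrt{f^\delta}\to w\quad\text{in }L^2_{t,z}.\tag{26}$$
Indeed, by Cauchy–Schwarz these functions have norm at most $\|w\|_2$. Along subsequences they converge to $w$ almost everywhere on $\{f>0\}$. Their inner products with $w$ therefore tend to $\|w\|_2^2$, which proves (26).

Apply (26) to $w=b\sqrt f$. Then (25) and Young's inequality bound $\nabla\sqrt{f^\delta}$ in $L^2_{t,z}$, so $\sqrt f\in L^2H^1$. Now apply (26) also to $w=2\nabla\sqrt f$ and pass to the limit in (25). ∎

*Proof of Theorem 2.* By Lemma 1, Lemma 5 applies to $f$. The fields $(u,(\nabla u)m)f$ and $(0,f\nabla U)$ are integrable and have integrable divergence, by Cauchy–Schwarz. Their divergences therefore integrate to zero:
$$\int(u,(\nabla u)m)\cdot\nabla f=0,\qquad \int f\Delta U=-\int\nabla U\cdot\nabla_mf .$$
Add $K$ times (24) to (20) and use these identities. The terms containing $\epsilon$ combine into $-K\epsilon\int_0^t\!\int|\nabla_mf+f\nabla U|^2/f$. This proves the case $F=Zfe^U$.

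Lemma 5 also applies to $\rho$ with drift $u$. Its initial entropy is finite because $\rho_0\in L^2$ and $\Lambda\rho_0\in L^1$. Hence
$$H(\rho_t)-H(\rho_0)=-\nu_2\int_0^t\!\!\int\frac{|\nabla\rho|^2}\rho .$$
Since $\int\nabla_xf\,dm=\nabla\rho$,
$$\int f\Big|\frac{\nabla_xf}f-\frac{\nabla\rho}\rho\Big|^2dz=\int\frac{|\nabla_xf|^2}f\,dz-\int\frac{|\nabla\rho|^2}\rho\,dx .$$
Subtracting $K$ times the identity for $\rho$ from the first case proves the second. ∎
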